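\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}
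\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tor}{\mathrm{Tor}}

\title[Hybrid Iwasawa algebras via centralisers]
{Hybrid Iwasawa algebras via centralisers:\\
a short proof of the Johnston--Nickel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnston and Nickel showed that the equivariant Iwasawa main conjecture for a
one-dimensional extension with $N$-hybrid Iwasawa algebra is equivalent to the
conjecture for the fixed field of $N$. This yields non-abelian cases in which the
$\mu$-invariant is not known to vanish. We give a short proof of their theorem and
of their criterion for an Iwasawa algebra to be hybrid. The only case of the main
conjecture needed for the equivalence is that of Wiles for abelian characters of
order prime to $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a totally real number field $K$ with cyclotomic
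$\Z_p$-extension $K_\infty$. Consider a totally real Galois extension $\cL$ of $K$
that is a finite extension of $K_\infty$. Its Galois group has the form
$\cG=H\rtimes\Gamma$ with $H$ finite and $\Gamma\simeq\Z_p$. The equivariant Iwasawa
main conjecture (EIMC) predicts that a single element of a Whitehead group accounts
both for the $p$-adic Artin $L$-functions of $\cL/K$ and for a canonical complex of
modules over the Iwasawa algebra $\Lambda(\cG)=\Z_p[[\cG]]$.

For abelian $\cG$ with $p\nmid|H|$ this is the theorem of Wiles \cite{Wi}. Ritter and
Weiss \cite{RW11} and Kakde \cite{Ka} proved the EIMC whenever the relevant
$\mu$-invariant vanishes. Johnston and Nickel \cite{JN18} obtained further cases as
follows. For a finite normal subgroup $N$ of $\cG$, they call $\Lambda(\cG)$
`$N$-hybrid' if it splits as the product of $\Lambda(\cG/N)$ and a maximal order.
They prove that this happens exactly when $\Z_p[H]$ has the analogous property
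\cite[Theorem 3.12]{JN18}, and that the conjectures for $\cL/K$ and $\cL^N/K$ are
then equivalent \cite[Theorem 4.15]{JN18}. Later, using the work of Dasgupta and
Kakde on the Brumer--Stark conjecture, they settled all cases in which $\cG$ has an
abelian Sylow $p$-subgroup \cite{JN20}. The later theorem does not contain the
earlier one (see Example \ref{ex:nonab}).

Most of the proof in \cite{JN18} is spent on the structure of $\Lambda(\cG)$. Its
components are analysed over a splitting field, by Clifford theory and by means of
central elements constructed in \cite{RW04}. The result is brought down to $\Z_p$
through Azumaya algebras and Brauer groups of complete local rings. The converse
part of the criterion uses a theorem on the coefficients of central idempotents.
Nickel \cite{Ni} and Forr\'as \cite{Fo1,Fo2} have studied arbitrary components of the
total ring of fractions, also starting from Clifford theory.

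The purpose of this article is to prove both theorems in full without this
machinery. We work throughout with the condition
\begin{equation}\tag{$\ast$}\label{star}
p\nmid|C_H(n)|\quad\text{for every } n\in N \text{ with } n\neq1.
\end{equation}
One trace computation shows that \eqref{star} holds if either $\Z_p[H]$ or
$\Lambda(\cG)$ is $N$-hybrid. Conversely, assume \eqref{star} and let $A$ be the
factor of $\Lambda(\cG)$ complementary to $\Lambda(\cG/N)$, with radical $J$. The
main observation is that $J/(J^2+pA)$ and $A/J$ are the kernel and the cokernel of
one endomorphism of a finite semisimple bimodule. They are therefore isomorphic, and
this forces $A$ to be a product of rings $M_n(\cO[[T]])$ with $\cO$ unramified over
$\Z_p$. No characters or extensions of scalars are involved. The conclusion is also
a little sharper than \cite[Corollary 3.13]{JN18}, where the centres are described
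only as integrally closed local rings.

The passage to the EIMC follows the plan of \cite{JN18}: one corrects a
characteristic element by a unit of $A$. For this, Johnston and Nickel quote the main
conjecture over maximal orders \cite[Theorem 16]{RW04} and a general theorem on the
surjectivity of a boundary map. Condition \eqref{star} lets us argue directly from
Wiles' theorem, by a few lines of Artin induction. The idea of transporting Wiles'
theorem by induction of characters is taken from Ritter and Weiss \cite{RW04}. All
the arithmetic results that we quote are listed in \S\ref{subsec:inputs}; each of
them is also needed in \cite{JN18}.

We treat finite groups in \S\ref{sec:finite}. The criterion for Iwasawa algebras is
Theorem \ref{thm:criterion} in \S\ref{sec:Iwasawa}. In \S\ref{sec:EIMC} we state the
EIMC and prove the main result, Theorem \ref{thm:main}.

\subsection*{Notation and conventions}
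Modules are left modules. Orders are taken in separable algebras. Characters take
values in an algebraic closure $\Q_p^c$ of $\Q_p$ and have open kernel. Results of
\cite{JN18} are numbered as in the version of 25 May 2016.

\medskip
\begin{tabular}{ll}
$\zeta(A)$ & the centre of a ring $A$\\
$M_n(A)$ & the ring of $n\times n$ matrices over $A$\\
$C_H(n)$ & the centraliser of $n$ in $H$\\
$e_N$ & the idempotent $|N|^{-1}\sum_{n\in N}n$ of a finite group $N$\\
$\Irr(\cG)$ & the set of irreducible characters of $\cG$
\end{tabular}

\section{Hybrid group rings and centralisers}\label{sec:finite}

\subsection{Background on orders}\label{subsec:orders}
We use three textbook facts about orders over an integrally closed noetherian domain
$\fo$.
\begin{itemize}
\item[(M1)] A localisation of a maximal order is maximal \cite[(11.1)]{Re}.
\item[(M2)] If $\fo$ is a discrete valuation ring, every left ideal of a maximal
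order is projective \cite[(21.4)]{Re}.
\item[(M3)] An order that is a product of matrix rings over integrally closed
commutative domains is maximal (see \cite[(8.7)]{Re}).
\end{itemize}

By Wedderburn's theorems, a finite semisimple $\F_p$-algebra has the form
$D=\prod_iM_{n_i}(k_i)$ with finite fields $k_i$. Let $\cO_i$ be the unramified
extension of $\Z_p$ with residue field $k_i$, and put
\[
\tD=\prod_iM_{n_i}(\cO_i).
\]
Then $\tD/p\tD=D$. As a product of matrix rings over unramified extensions, $\tD$ is
separable over $\Z_p$; that is, it is a projective
$\tD\otimes_{\Z_p}\tD^{\mathrm{op}}$-module. The next lemma is a case of Azumaya's
version \cite{Az} of the Wedderburn principal theorem.

\begin{lemma}\label{lem:lift}
Let $A$ be an order over $\fo=\Z_p$ or $\fo=\Z_p[[T]]$, let $J$ be its Jacobson
radical, and let $D=A/J$. Then $\tD\to D$ lifts to a $\Z_p$-algebra homomorphism
$\tD\to A$.
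\end{lemma}

\begin{proof}
The ring $A$ is $J$-adically complete, so the matrix units of $D$ lift to $A$. This
gives orthogonal idempotents $f_i$ with sum $1$ such that $f_iAf_i=M_{n_i}(A_i)$,
where $A_i$ is local with residue field $k_i$. Let $c\in A_i$ lift a generator of
$k_i$. Then $\fo[c]$ is a commutative complete local ring with residue field $k_i$,
and Hensel's lemma provides the required map $\cO_i\to\fo[c]\subseteq A_i$.
\end{proof}

\subsection{A criterion for group rings}
Let $H$ be any finite group and $N$ a normal subgroup.

\begin{definition}[\cite{JN16}]
The ring $\Z_p[H]$ is \emph{$N$-hybrid} if $p\nmid|N|$ and the $\Z_p$-order
$\Z_p[H](1-e_N)$ is maximal.
\end{definition}

We state the first lemma so that it also applies to Iwasawa algebras.

\begin{lemma}\label{lem:trace}
Let $\fo\supseteq\Z_p$ be a discrete valuation ring in which $p$ is not a unit. Let
$\Lambda\supseteq\fo[H]$ be an $\fo$-order that is free as an $\fo[H]$-module, and
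let $\tau:\Lambda\to\fo$ be a linear form with
\[
\tau(ab)=\tau(ba),\qquad\tau(1)=1,\qquad\tau(h)=0\quad(1\neq h\in H).
\]
If $p\nmid|N|$, the idempotent $e_N$ is central in $\Lambda$, and $\Lambda(1-e_N)$ is
maximal, then \eqref{star} holds.
\end{lemma}

\begin{proof}
Otherwise some $g\in H$ of order $p$ commutes with some $1\neq n\in N$. Put
$\nu=1+g+\dots+g^{p-1}$ and $y=(1-n)\nu$. Then $gy=y$ and $y\nu=py$. Moreover
$\tau(y)=1$, because $n\notin\langle g\rangle$.

As $ye_N=0$, the left ideal $\Lambda y$ lies in $\Lambda(1-e_N)$ and is projective by
(M2). So the map $\Lambda\to\Lambda y$, $a\mapsto ay$ has a $\Lambda$-linear section
$s$. Now $s(y)$ is a $g$-fixed element of the free $\fo[\langle g\rangle]$-module
$\Lambda$, so $s(y)=\nu a$ for some $a\in\Lambda$. Hence $y=\nu ay$, and we reach the
contradiction
\[
1=\tau(\nu ay)=\tau(ay\nu)=p\,\tau(ay).\qedhere
\]
\end{proof}

The converse rests on Maschke's averaging argument in the form given by Higman
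\cite{Hi}.

\begin{lemma}\label{lem:Maschke}
If \eqref{star} holds, then $p\nmid|N|$ and $\F_p[H](1-e_N)$ is semisimple.
\end{lemma}

\begin{proof}
An element of order $p$ in $N$ would centralise itself, so $p\nmid|N|$. Let $n$ run
over representatives of the $H$-conjugacy classes in $N\setminus\{1\}$, and put
\[
a=\frac1{|N|}\sum_n\frac{1-n}{|C_H(n)|}\in\Z_p[H].
\qquad\text{Then}\quad\sum_{h\in H}hah^{-1}=1-e_N.
\]
Thus if $\pi$ is an $\F_p$-linear projection of an $\F_p[H](1-e_N)$-module onto a
submodule, then $\sum_hha\pi h^{-1}$ is an $H$-linear projection onto the same
submodule.
\end{proof}

\begin{prop}\label{prop:finite}
The ring $\Z_p[H]$ is $N$-hybrid if and only if \eqref{star} holds.
\end{prop}

\begin{proof}
Necessity is Lemma \ref{lem:trace} for $\Lambda=\Z_p[H]$. Assume \eqref{star} and put
$B=\Z_p[H](1-e_N)$. By Lemma \ref{lem:Maschke} the radical of $B$ is $pB$. So the map
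$\tD\to B$ of Lemma \ref{lem:lift} is a map of $\Z_p$-lattices that is bijective
modulo $p$. It is therefore an isomorphism, and $B$ is maximal by (M3).
\end{proof}

This proposition takes the place of the criterion by character degrees in
\cite[Proposition 2.7]{JN16}.

\begin{example}
The kernel $N$ of a Frobenius group $H$ contains the centraliser of each of its
non-trivial elements, so $\Z_p[H]$ is $N$-hybrid whenever $p\nmid|N|$. A double
transposition in $S_4$ has a centraliser of order $8$, so $\Z_3[S_4]$ is hybrid for
the normal subgroup of order $4$. These are the basic examples of \cite{JN16,JN18}.
\end{example}

\section{The structure of hybrid Iwasawa algebras}\label{sec:Iwasawa}

\subsection{Iwasawa algebras as orders}
Let $\cG=H\rtimes\Gamma$ be a profinite group with $H$ finite and $\Gamma\simeq\Z_p$,
and let $\gamma$ generate $\Gamma$ topologically. Choose an open subgroup $\Gamma_0$
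of $\Gamma$ that acts trivially on $H$, and put
$R=\Z_p[[\Gamma_0]]\simeq\Z_p[[T]]$. Then
\begin{equation}\label{eq:free}
\Lambda(\cG)=\bigoplus_{0\leq i<[\Gamma:\Gamma_0]}R[H]\gamma^i
\end{equation}
is an $R$-order in the separable algebra
$\cQ(\cG)=\mathrm{Frac}(R)\otimes_R\Lambda(\cG)$. Let $N$ be a finite normal subgroup
of $\cG$. Since $\cG/H$ is torsion-free, $N$ is contained in $H$.

\begin{definition}[\cite{JN18}]
The ring $\Lambda(\cG)$ is \emph{$N$-hybrid} if $p\nmid|N|$ and the $R$-order
$\Lambda(\cG)(1-e_N)$ is maximal.
\end{definition}

\subsection{Components that are power series rings}
The following proposition is the heart of the article. Its proof combines Herbrand's
comparison of a kernel with a cokernel and the method of Cohen's structure theorem.

\begin{prop}\label{prop:structure}
Let $e\in\Z_p[H]$ be an idempotent that is central in $\Lambda(\cG)$, and suppose
that $\F_p[H]e$ is semisimple. Let $J$ be the Jacobson radical of $A=\Lambda(\cG)e$,
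and let $D=A/J$. Then
\[
A\simeq\tD[[T]]=\prod_iM_{n_i}(\cO_i[[T]]).
\]
\end{prop}

\begin{proof}
We first show that there is an isomorphism of $D$-bimodules
\begin{equation}\label{eq:cotangent}
J/(J^2+pA)\simeq D.
\end{equation}
Put $\bar A=A/pA$, $\bar J=J/pA$ and $\bar B=\F_p[H]e$. Let
$M=\F_p[[\cG/H]]\otimes_{\F_p}D$, with $\cG$ acting diagonally on the left and $D$
acting on the right. The usual map $g\otimes d\mapsto gH\otimes gd$, whose inverse is
$gH\otimes d\mapsto g\otimes g^{-1}d$, gives
\[
\bar A\otimes_{\bar B}D=\F_p[[\cG]]\otimes_{\F_p[H]}D\simeq M.
\]
As $\bar B$ is semisimple, $M$ is thus a projective $\bar A$-module. Multiplication
by $\gamma-1$ on the factor $\F_p[[\cG/H]]$ gives an exact sequence
$0\to M\to M\to D\to0$ of $(\bar A,D)$-bimodules. Applying $D\otimes_{\bar A}-$, we
get an exact sequence of finite $D$-bimodules
\[
0\longrightarrow\Tor_1^{\bar A}(D,D)\longrightarrow D\otimes_{\bar B}D
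\longrightarrow D\otimes_{\bar B}D\longrightarrow D\longrightarrow0.
\]
The two middle terms are equal, so the outer terms have the same composition factors.
They are then isomorphic, because $D\otimes_{\F_p}D^{\mathrm{op}}$ is semisimple.
Since $\Tor_1^{\bar A}(D,D)=\bar J/\bar J^2$, this proves \eqref{eq:cotangent}.

Choose a map $\tD\to A$ as in Lemma \ref{lem:lift}. Since $\tD$ is projective as a
bimodule over itself, the surjection $\tD\to D\simeq J/(J^2+pA)$ lifts to a bimodule
map $\tD\to J$. The image $t$ of $1$ commutes with $\tD$, so $T\mapsto t$ defines a
continuous ring homomorphism
\[
\varphi:\tD[[T]]\longrightarrow A.
\]
Let $A'$ be its image. We have $A=A'+J$ and
\[
J=A't+pA+J^2=A't+pA'+J^2=(A'\cap J)+J^2.
\]
Hence $J^m\subseteq A'+J^{m+1}$ for all $m\geq0$. So $A'$ is dense as well as compact,
and $\varphi$ is surjective.

It follows that $A\simeq\prod_iM_{n_i}(Z_i)$, where $Z_i$ is a quotient of
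$\cO_i[[T]]$ that maps onto $k_i$. As a direct factor of $\zeta(A)$, the non-zero ring
$Z_i$ is finite and torsion-free over $R$, so it has Krull dimension $2$. Every proper
quotient of the two-dimensional domain $\cO_i[[T]]$ has smaller dimension. Therefore
$Z_i=\cO_i[[T]]$.
\end{proof}

\subsection{A criterion for Iwasawa algebras}
We now recover \cite[Theorem 3.12 and Corollary 3.13]{JN18}.

\begin{theorem}\label{thm:criterion}
For a finite normal subgroup $N$ of $\cG=H\rtimes\Gamma$, the following are
equivalent.
\begin{enumerate}
\item $\Lambda(\cG)$ is $N$-hybrid.
\item $\Z_p[H]$ is $N$-hybrid.
\item Condition \eqref{star} holds.
\item $p\nmid|N|$ and $\Lambda(\cG)(1-e_N)\simeq\prod_iM_{n_i}(\cO_i[[T]])$ for some
finite unramified extensions $\cO_i$ of $\Z_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:finite} says that (ii) and (iii) are equivalent. Lemma
\ref{lem:Maschke} and Proposition \ref{prop:structure} show that (iii) implies (iv),
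and (iv) implies (i) by (M3).

Assume (i). Let $\tau:\Lambda(\cG)\to R$ be the $R$-linear form with $\tau(g)=g$ for
$g\in\Gamma_0$ and $\tau(g)=0$ for all other $g\in\cG$. As $\Gamma_0$ is central,
$\tau(ab)=\tau(ba)$. Let $\fo$ be the localisation of $R$ at the prime ideal $pR$. By
\eqref{eq:free} and (M1), Lemma \ref{lem:trace} applies to
$\fo\otimes_R\Lambda(\cG)$, and it gives (iii).
\end{proof}

\begin{example}\label{ex:nonab}
Take $p=3$ and $H=N\rtimes\mu_9$, where $N$ is the additive group of $\F_{64}$ and
$\mu_9\leq\F_{64}^\times$ acts by multiplication. Let $\gamma$ act on $H$ through the
field automorphism $x\mapsto x^4$. Then \eqref{star} holds, so $\Lambda(\cG)$ is
$N$-hybrid. The Sylow $3$-subgroup $\mu_9\rtimes\Gamma$ of $\cG$ is not abelian.
\end{example}

\section{The equivariant Iwasawa main conjecture}\label{sec:EIMC}

\subsection{Statement of the conjecture}
We use the formulation of \cite[\S4.3]{JN18}. Call a Galois extension $\cL$ of a
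number field $K$ \emph{admissible} if $\cL$ is totally real and is a finite extension
of $K_\infty$. Then $\cG=\Gal(\cL/K)$ is as in \S\ref{sec:Iwasawa}, with
$H=\Gal(\cL/K_\infty)$. Fix a finite set $S$ of places of $K$ that includes the
infinite places and those ramified in $\cL$. The truth of the conjecture does not
depend on this choice, and we use $S$, or the places above it, for all intermediate
extensions.

For an $R$-order $A$ in an algebra $\cA$ we have the reduced norm
$\nr:K_1(\cA)\to\zeta(\cA)^\times$ and the exact sequence \cite[Chapter 15]{Sw}
\begin{equation}\label{eq:K}
K_1(A)\longrightarrow K_1(\cA)\overset{\partial}{\longrightarrow}K_0(A,\cA)
\longrightarrow K_0(A)\longrightarrow K_0(\cA).
\end{equation}
The Pontryagin dual of
$R\Gamma_{\text{\'et}}(\mathrm{Spec}\,\cO_{\cL,S},\Q_p/\Z_p)$ is a perfect complex of
$\Lambda(\cG)$-modules with $R$-torsion cohomology. Its cohomology is $\Z_p$ in degree
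$0$ and $X_S$ in degree $-1$, where $X_S$ is the Galois group of the maximal abelian
pro-$p$ extension of $\cL$ unramified outside $S$. We write $c(\cL/K)$ for its class
in $K_0(\Lambda(\cG),\cQ(\cG))$.

Put $\Gamma_K=\cG/H$. Let $\cQ^c$ be the field $\Q_p^c\otimes_{\Q_p}\cQ(\Gamma_K)$,
and let $\Lambda^c$ be the integral closure of $\Lambda(\Gamma_K)$ in $\cQ^c$. If the
representation $\rho$ affords $\chi\in\Irr(\cG)$, then $g\mapsto\rho(g)\otimes gH$
extends to a ring homomorphism $\cQ(\cG)\to M_{\chi(1)}(\cQ^c)$. Central elements go
to scalars, which defines a ring homomorphism
\[
j_\chi:\zeta(\cQ(\cG))\longrightarrow\cQ^c.
\]
These are the maps of \cite[Proposition 6]{RW04}, and their kernels have zero
intersection \cite[proof of Theorem 8]{RW04}. For a unit $z$ we define $j_\chi(z)$ for
all virtual characters $\chi$ by the rule
$j_{\chi+\chi'}(z)=j_\chi(z)j_{\chi'}(z)$.

Let $L_{K,S}(\chi)\in\cQ^c$ be the element whose value at $\kappa^s$ is the
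$S$-truncated $p$-adic Artin $L$-function $L_{p,S}(1-s,\chi)$, where
$\kappa:\Gamma_K\to1+p\Z_p$ is the cyclotomic character. By
\cite[Proposition 11 and proof of Theorem 8]{RW04} there is a unique
$\Phi(\cL/K)\in\zeta(\cQ(\cG))^\times$ with $j_\chi(\Phi(\cL/K))=L_{K,S}(\chi)$ for
all $\chi$.

\begin{conj}[EIMC]
Some $x\in K_1(\cQ(\cG))$ satisfies
\[
\partial(x)=-c(\cL/K)\qquad\text{and}\qquad\nr(x)=\Phi(\cL/K).
\]
\end{conj}

We call such an $x$ a \emph{solution} for $\cL/K$. The \emph{EIMC with uniqueness}
asserts that there is exactly one solution.

\subsection{Functorialities and known cases}\label{subsec:inputs}
The first input is formal. See \cite[\S3 and Proposition 12]{RW04} together with
\cite[Appendix]{RW11}.

\begin{prop}[Ritter--Weiss]\label{prop:funct}
Let $\cL/K$ be admissible with group $\cG$.
\begin{enumerate}
\item For a finite normal subgroup $N$, the maps induced by $\cG\to\cG/N$ send
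$c(\cL/K)$ to $c(\cL^N/K)$ and $\Phi(\cL/K)$ to $\Phi(\cL^N/K)$.
\item For an open subgroup $U$, restriction of scalars $\res_U$ commutes with
$\partial$ and sends $c(\cL/K)$ to $c(\cL/\cL^U)$. If $\psi$ is a virtual character
of $U$ and $\chi=\ind_U^{\cG}\psi$, then for all $x\in K_1(\cQ(\cG))$ we have
\[
j_\chi(\nr(x))=j_\psi(\nr(\res_Ux)),\qquad
j_\chi(\Phi(\cL/K))=j_\psi(\Phi(\cL/\cL^U)).
\]
Here $\Gamma_{\cL^U}$ is viewed as an open subgroup of $\Gamma_K$.
\end{enumerate}
\end{prop}

\begin{theorem}[Wiles]\label{thm:Wiles}
If $\cG$ is abelian and has no element of order $p$, then the EIMC holds for $\cL/K$.
\end{theorem}

Here $\Lambda(\cG)$ is a product of rings $\cO[[T]]$, and the assertion is the
classical formula for the characteristic ideals of the eigenspaces of $X_S$,
including their $\mu$-invariants \cite[Theorems 1.3 and 1.4]{Wi}. In the present
notation it is the case of \cite[Theorem 16]{RW04} in which $\Lambda(\cG)$ is
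commutative and maximal.

\begin{theorem}[Ritter--Weiss, Kakde]\label{thm:mu}
If $\cL$ is a Galois pro-$p$ extension of a finite abelian extension of $\Q$, then the
EIMC holds for $\cL/K$.
\end{theorem}

Indeed, $X_S$ is then finitely generated over $\Z_p$ by the theorem of Ferrero and
Washington \cite{FW} and \cite[(11.3.8), (11.4.4)]{NSW}, and this is the hypothesis of
\cite{RW11,Ka}. As in \cite{JN18}, Theorem \ref{thm:mu} plays no part in the
equivalence of the conjectures for $\cL/K$ and $\cL^N/K$. It is applied afterwards to
$\cL^N/K$.

\subsection{Characters that are non-trivial on $N$}
We need the following variant of Artin's induction theorem.

\begin{lemma}\label{lem:Artin}
Assume \eqref{star}, and let $\chi\in\Irr(\cG)$ with $N\not\leq\ker\chi$. Then
$m\chi=\sum_k\ind_{U_k}^{\cG}\psi_k$ for some integer $m\geq1$ and finitely many
virtual characters $\psi_k$ of open abelian subgroups $U_k$ without elements of order
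$p$.
\end{lemma}

\begin{proof}
Let $h\in H$ have order divisible by $p$. By \eqref{star} it has $|N|$ distinct
conjugates under $N$, and these must fill the coset $hN$. The central idempotent
$e_N$ acts as zero in the representation affording $\chi$, so
$\chi(h)=\chi(he_N)=0$.

Every other $g\in\cG$ lies in an open abelian subgroup without elements of order $p$.
Take $\langle g\rangle\times\Gamma_0$ if $g\in H$. Otherwise take the closure of
$\langle g\rangle$, which has finite index and Sylow $p$-subgroup $\Z_p$. By
compactness, finitely many such subgroups $U_k$ cover the closed set where
$\chi\neq0$.

The permutation character $\theta=\sum_k\ind_{U_k}^{\cG}1$ takes values in
$\{1,\dots,d\}$ on this set, where $d=\theta(1)$. Hence
$\chi\prod_{a=1}^d(a-\theta)=0$. Expanding the product gives a virtual character $\xi$
with $d!\,\chi=\theta\xi=\sum_k\ind_{U_k}^{\cG}(\xi|_{U_k})$.
\end{proof}

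\subsection{The EIMC in the hybrid case}
We can now prove \cite[Theorem 4.15]{JN18}.

\begin{theorem}\label{thm:main}
Let $\cL/K$ be admissible with group $\cG$, and let $N$ be a finite normal subgroup
for which $\Lambda(\cG)$ is $N$-hybrid.
\begin{enumerate}
\item The EIMC for $\cL/K$ is equivalent to the EIMC for $\cL^N/K$.
\item The same is true of the EIMC with uniqueness.
\item If the subfield of $\cL^N$ fixed by a Sylow $p$-subgroup of $\cG/N$ is abelian
over $\Q$, then $\cL/K$ satisfies the EIMC.
\item If $\cL^N$ is abelian over $\Q$, then $\cL/K$ satisfies the EIMC with
uniqueness.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion}, condition \eqref{star} holds and
\begin{align*}
\Lambda(\cG)&=\Lambda(\cG/N)\times A, & A&=\textstyle\prod_iM_{n_i}(Z_i),\\
\cQ(\cG)&=\cQ(\cG/N)\times\cA, & \cA&=\textstyle\prod_iM_{n_i}(E_i),
\end{align*}
where $Z_i$ is an integrally closed local domain with field of fractions $E_i$. The
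sequence \eqref{eq:K} and the reduced norm split accordingly. On $\cA$ the reduced
norm is the determinant. It is therefore injective on $K_1(\cA)$ and maps $A^\times$
onto $\prod_iZ_i^\times$. Also $K_0(A)\to K_0(\cA)$ is injective because the $Z_i$ are
local, so $\partial:K_1(\cA)\to K_0(A,\cA)$ is surjective.

By Proposition \ref{prop:funct}(i) and the injectivity of $\nr$ on $K_1(\cA)$,
projection to the first factor maps the solutions for $\cL/K$ injectively to the
solutions for $\cL^N/K$. For (i) and (ii) it remains to lift a given solution $y$ for
$\cL^N/K$. Choose $y'\in K_1(\cA)$ such that $x=(y,y')$ satisfies
$\partial(x)=-c(\cL/K)$. Put
\[
z=\nr(x)\,\Phi(\cL/K)^{-1},
\]
and let $z_i$ be the component of $z$ in $E_i$. It suffices to prove that
$z_i\in Z_i^\times$ for every $i$. For then $(z_i)_i=\nr(u)$ with $u\in A^\times$, and
$(y,y'u^{-1})$ is a solution.

Let $U$ be an open abelian subgroup of $\cG$ without elements of order $p$. Theorem
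\ref{thm:Wiles} gives a solution for $\cL/\cL^U$, which has the same image under
$\partial$ as $\res_Ux$. By \eqref{eq:K} the two differ by an element of
$K_1(\Lambda(U))$, so
\[
\nr(\res_Ux)\,\Phi(\cL/\cL^U)^{-1}\in\Lambda(U)^\times.
\]
By Proposition \ref{prop:funct}(ii), $j_\chi(z)$ is thus a unit of $\Lambda^c$
whenever $\chi$ is induced from a virtual character of such a subgroup.

Now fix $i$, and choose $\chi\in\Irr(\cG)$ with $j_\chi(E_i)\neq0$. Then $j_\chi$ is
the projection to $E_i$ followed by an embedding of fields. In particular
$j_\chi(e_N)=0$, so $N\not\leq\ker\chi$. By Lemma \ref{lem:Artin} and the previous
paragraph, $j_\chi(z)^m$ is a unit of $\Lambda^c$ for some $m\geq1$. The ring
$\Lambda^c$ is integral over $j_\chi(R)$, since the latter contains the Iwasawa
algebra of the open image of $\Gamma_0\cap\ker\chi$ in $\Gamma_K$. Hence $z_i$ and
$z_i^{-1}$ are integral over $R$, and so they lie in $Z_i$. This proves (i) and (ii).

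For (iii), apply Theorem \ref{thm:mu} to $\cL^N/K$ and use (i). In case (iv), Theorem
\ref{thm:mu} again gives a solution for $\cL^N/K$. It is unique because $\cQ(\cG/N)$
is a product of fields, so (ii) applies.
\end{proof}

The next two corollaries recover \cite[Theorems 4.12 and 4.17]{JN18}.

\begin{corollary}\label{cor:coprime}
An admissible extension $\cL/K$ with $p\nmid[\cL:K_\infty]$ satisfies the EIMC with
uniqueness.
\end{corollary}

\begin{proof}
Condition \eqref{star} holds with $N=H$. Theorem \ref{thm:Wiles} gives a solution for
$K_\infty/K$, which is unique because $\cQ(\Gamma_K)$ is a field. Now apply Theorem
\ref{thm:main}(ii).
\end{proof}

\begin{corollary}
Let $G$ be the group of a finite Galois extension $L/K$ of totally real number fields,
and let $P$ be a Sylow $p$-subgroup of $G$. Suppose that $\Z_p[G]$ is $N$-hybrid,
where $N=1$ is allowed. Then $L_\infty/K$ is admissible, and it satisfies
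\begin{enumerate}
\item the EIMC, if $L^{NP}$ is abelian over $\Q$;
\item the EIMC with uniqueness, if $L^N$ is abelian over $\Q$ or if $p\nmid|G|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Admissibility is clear from $L_\infty=LK_\infty$. The map
$\cG=\Gal(L_\infty/K)\to G$ identifies $H$ with a normal subgroup of $p$-power index,
which contains $N$ because $p\nmid|N|$. The resulting copy of $N$ in $H$ is normal in
$\cG$ and has fixed field $(L^N)_\infty$. By Proposition \ref{prop:finite}, condition
\eqref{star} holds for $G$, and hence for its subgroup $H$. So $\Lambda(\cG)$ is
$N$-hybrid by Theorem \ref{thm:criterion}. Finally, $\Gal((L^N)_\infty/L^{NP})$ is a
Sylow $p$-subgroup of $\cG/N$. The claims now follow from Theorem
\ref{thm:main}(iii), (iv) and Corollary \ref{cor:coprime}.
\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[Azu51]{Az} G.~Azumaya, \emph{On maximally central algebras}, Nagoya Math. J.
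\textbf{2} (1951), 119--150.

\bibitem[FW79]{FW} B.~Ferrero and L.~C. Washington, \emph{The Iwasawa invariant
$\mu_p$ vanishes for abelian number fields}, Ann. of Math. (2) \textbf{109} (1979),
377--395.

\bibitem[For24]{Fo1} B.~Forr\'as, \emph{On the Wedderburn decomposition of the total
ring of quotients of certain Iwasawa algebras}, arXiv:2403.04663.

\bibitem[For26]{Fo2} B.~Forr\'as, \emph{On the Wedderburn decomposition of the total
ring of quotients of certain Iwasawa algebras II}, arXiv:2601.19860.

\bibitem[Hig54]{Hi} D.~G. Higman, \emph{Modules with a group of operators}, Duke Math.
J. \textbf{21} (1954), 369--376.

\bibitem[JN16]{JN16} H.~Johnston and A.~Nickel, \emph{On the equivariant Tamagawa
number conjecture for Tate motives and unconditional annihilation results}, Trans.
Amer. Math. Soc. \textbf{368} (2016), 6539--6574.

\bibitem[JN18]{JN18} H.~Johnston and A.~Nickel, \emph{Hybrid Iwasawa algebras and the
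equivariant Iwasawa main conjecture}, Amer. J. Math. \textbf{140} (2018), 245--276;
arXiv:1408.4934.

\bibitem[JN20]{JN20} H.~Johnston and A.~Nickel, \emph{An unconditional proof of the
abelian equivariant Iwasawa main conjecture and applications}, arXiv:2010.03186.

\bibitem[Kak13]{Ka} M.~Kakde, \emph{The main conjecture of Iwasawa theory for totally
real fields}, Invent. Math. \textbf{193} (2013), 539--626.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem[Nic14]{Ni} A.~Nickel, \emph{A conductor formula for completed group
algebras}, Doc. Math. \textbf{19} (2014); arXiv:1202.1091.

\bibitem[Rei03]{Re} I.~Reiner, \emph{Maximal orders}, Oxford University Press, 2003.

\bibitem[RW04]{RW04} J.~Ritter and A.~Weiss, \emph{Toward equivariant Iwasawa theory.
II}, Indag. Math. (N.S.) \textbf{15} (2004), 549--572.

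\bibitem[RW11]{RW11} J.~Ritter and A.~Weiss, \emph{On the ``main conjecture'' of
equivariant Iwasawa theory}, J. Amer. Math. Soc. \textbf{24} (2011), 1015--1050.

\bibitem[Swa68]{Sw} R.~G. Swan, \emph{Algebraic $K$-theory}, Lecture Notes in Math.
\textbf{76}, Springer, 1968.

\bibitem[Wil90]{Wi} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields},
Ann. of Math. (2) \textbf{131} (1990), 493--540.

\end{thebibliography}

\end{document}
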